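\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\pxx}{\partial_{xx}}
\newcommand{\vp}{\varphi}
\newcommand{\trho}{\tilde\rho}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\dtau}{\,{\rm d}\tau}
\newcommand{\Dt}{\frac{\rm d}{{\rm d}t}}

\title{The porous medium limit of the highly compressible Navier-Stokes equations -- a short proof of the rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}
We study the compressible Navier-Stokes equations on the line, with viscosity $\rho^\alpha$, $\alpha>1$, pressure $\ep\rho^\gamma$ and zero initial effective velocity. B. Haspot and E. Zatorska used duality to estimate the distance between the density and the solution of the porous medium equation. We give a direct proof. One integration by parts yields the rate $\ep^{1/2}$ in $L^\infty(0,T;H^{-1}(\R))$. For $1<\alpha\le\frac32$, completing two squares in a relative entropy identity yields the bound $C(\ep t)^{1/2}$ in $L^2(\R)$ for all $t\ge0$, which implies and improves their bound $C(\ep t)^{1/4}$. We also show that for $\alpha>2\gamma$ the constant in their $H^{-1}$ estimate has to depend on the time interval.

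\section{Introduction}

A one-dimensional viscous gas at Mach number $\ep^{-1/2}$, with density $\rho_\ep$ and velocity $u_\ep$, is described by
\begin{equation}\label{NS}
\begin{cases}
\pt\rho_\ep+\px(\rho_\ep u_\ep)=0,\\
\pt(\rho_\ep u_\ep)+\px(\rho_\ep u_\ep^2)-\px(\mu(\rho_\ep)\px u_\ep)+\ep\px\rho_\ep^\gamma=0,\\
(\rho_\ep,\rho_\ep u_\ep)|_{t=0}=(\rho_0,m_0).
\end{cases}
\end{equation}
Here $x\in\R$, $\gamma>1$, $0<\ep\le1$, and $\mu(\rho)=\rho^\alpha$ with $\alpha>1$. The limit $\ep\to0$ is best seen through the {\it effective velocity}
$$v_\ep=u_\ep+\px\vp(\rho_\ep),\qquad \vp(\rho)=\frac{\rho^{\alpha-1}}{\alpha-1},$$
which turns the continuity equation into
\begin{equation}\label{drift}
\pt\rho_\ep-\frac1\alpha\pxx\rho_\ep^\alpha+\px(\rho_\ep v_\ep)=0.
\end{equation}
If $v_\ep$ vanishes initially, the entropy of D. Bresch and B. Desjardins \cite{BD} gives $\int\rho_\ep v_\ep^2\dx\le C\ep$. One therefore expects $\rho_\ep$ to be close to the solution of the porous medium equation
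\begin{equation}\label{PM}
\pt\trho-\frac1\alpha\pxx\trho^\alpha=0,\qquad \trho|_{t=0}=\rho_0.
\end{equation}

This limit was identified, in several dimensions, by B. Haspot \cite{H}. Rates of convergence on the line were obtained by B. Haspot and E. Zatorska \cite{HZ}, for the weak solutions constructed by Q. Jiu and Z. Xin \cite{JX}. They test the difference of \eqref{drift} and \eqref{PM} with the solution of a backward parabolic problem whose coefficient is $(\rho_\ep^\alpha-\trho^\alpha)/(\rho_\ep-\trho)$. This coefficient has to be truncated from above and from below and then mollified, the line has to be replaced by an interval, and the four parameters have to be removed. Z. Liang \cite{Li} carried the same duality method over to dimensions two and three, with constants depending on the time interval.

We reprove the theorem of \cite{HZ} without a dual problem. The $H^{-1}$ rate is the energy estimate for the primitive of $\rho_\ep-\trho$, and takes a few lines. The principle behind it, that the porous medium operator is monotone in $H^{-1}$, is classical; see H. Brezis \cite{Br}. On bounded time intervals this estimate replaces the whole duality argument.

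To obtain the $L^2$ rate for all times we use the relative entropy method of C. Dafermos and R. DiPerna \cite{Da,DP}. It was applied to porous medium limits by C. Lattanzio and A. Tzavaras \cite{LT}; see also \cite{Part} for a recent use. The method usually requires bounds on derivatives of the reference solution. Our observation is that none are needed when $\alpha\le\frac32$, because the dissipation is then a nonnegative quadratic form in the gradients of the two solutions. The idea of looking for such a form comes from G. Chmaycem, M. Jazar and R. Monneau \cite{CJM}, who found a family of other contractive functionals for \eqref{PM}.

As in \cite{HZ}, the existence theory at fixed $\ep$ and the basic theory of \eqref{PM} are quoted. Every estimate that is uniform in $\ep$ is proved here.

\medskip

Section \ref{Sec:2} contains the statements. Section \ref{Sec:3} collects the quoted results and derives the standard uniform bounds, and Section \ref{Sec:4} proves the rates. Section \ref{Sec:5}, on which the proofs do not depend, discusses how the constant depends on time.

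{\bf Notation:} We write $M=\int_\R\rho_0\dx$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\R)}$. Constants $C$ depend only on $\rho_0$, $\alpha$ and $\gamma$. The index $\ep$ is dropped in the proofs.

\section{Main results}\label{Sec:2}

The data and the notion of solution are those of \cite{HZ}. We assume that, for some small $\nu>0$,
\begin{equation}\label{data}
\begin{gathered}
0\le\rho_0\in L^1(\R)\cap L^\infty(\R),\qquad \px\rho_0^{\alpha-\frac12}\in L^2(\R),\\
m_0=0\ \text{a.e. on }\{\rho_0=0\},\qquad
\frac{m_0^2}{\rho_0},\ \frac{|m_0|^{2+\nu}}{\rho_0^{1+\nu}}\in L^1(\R).
\end{gathered}
\end{equation}
In the presence of vacuum we use the conventions
$$\sqrt\rho\,\px\vp(\rho):=\frac{2}{2\alpha-1}\px\rho^{\alpha-\frac12},\qquad
\sqrt\rho\,v:=\sqrt\rho\,u+\sqrt\rho\,\px\vp(\rho).$$
These functions, like $\sqrt\rho\,u$, vanish a.e. on $\{\rho=0\}$. Products such as $\rho v$ and $\rho u\,\px\vp(\rho)$ are formed from them and $\sqrt\rho$.

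\begin{definition}\label{Def}
A global weak solution of \eqref{NS} is a pair $(\rho,u)$, with $\rho\ge0$ and $\rho(0)=\rho_0$, which has the following properties for every $T>0$.
\begin{itemize}
\item $\rho\in L^\infty(0,T;L^1(\R)\cap L^\gamma(\R))\cap C([0,\infty);(W^{1,\infty}(\R))')$, and both $\px\rho^{\alpha-\frac12}$ and $\sqrt\rho\,u$ belong to $L^\infty(0,T;L^2(\R))$.
\item For $0\le t_1\le t_2$ and $\psi\in C^1([t_1,t_2]\times\R)$, bounded with bounded derivatives,
\begin{equation}\label{cont}
\Big[\int_\R\rho\psi\dx\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_\R(\rho\,\pt\psi+\rho u\,\px\psi)\dx\dt,
\end{equation}
and the same holds with $\rho v-\rho\,\px\vp(\rho)$ in place of $\rho u$.
\item For $\psi\in C_c^\infty([0,T)\times\R)$,
\begin{multline*}
\int_\R m_0\psi(0)\dx+\int_0^T\!\!\int_\R\big(\rho u\,\pt\psi+(\rho u^2+\ep\rho^\gamma)\px\psi\big)\dx\dt\\
+\int_0^T\!\!\int_\R\big(\rho^\alpha u\,\pxx\psi+\alpha\rho u\,\px\vp(\rho)\,\px\psi\big)\dx\dt=0.
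\end{multline*}
\end{itemize}
\end{definition}

The second form of \eqref{cont} is automatic, since $\rho u=\rho v-\rho\,\px\vp(\rho)$ by definition. Moreover, $\rho^\alpha$ is a $C^1$ function of $\rho^{\alpha-\frac12}\in H^1_{loc}(\R)$, so the chain rule gives $\rho\,\px\vp(\rho)=\frac1\alpha\px\rho^\alpha$. Every weak solution thus satisfies \eqref{drift} in the sense of distributions.

\begin{theorem}\label{Th:1}
Let $\gamma>1$ and $\alpha>1$. Let $(\rho_0,m_0)$ satisfy \eqref{data} and
\begin{equation}\label{prepared}
\frac{m_0}{\sqrt{\rho_0}}+\sqrt{\rho_0}\,\px\vp(\rho_0)=0,
\end{equation}
and let $\trho$ be the strong solution of \eqref{PM}.

\noindent 1. For each $\ep\in(0,1]$, system \eqref{NS} has a global weak solution $(\rho_\ep,u_\ep)$ such that
\begin{equation}\label{linear}
\|(\rho_\ep-\trho)(t)\|_{H^{-1}(\R)}\le C\ep^{\frac12}t\qquad\text{for all }t\ge0.
\end{equation}
In particular, for every $T>0$ and with $C_T=C\sqrt T$,
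\begin{equation}\label{H-1}
\|(\rho_\ep-\trho)(t)\|_{H^{-1}(\R)}\le C_T\,\ep^{\frac12}t^{\frac12}\qquad\text{for }0\le t\le T.
\end{equation}
2. If $1<\alpha\le\frac32$, then
\begin{equation}\label{L2}
\|(\rho_\ep-\trho)(t)\|_{L^2(\R)}\le C\min\big\{(\ep t)^{\frac12},(\ep t)^{\frac14}\big\}\qquad\text{for all }t\ge0.
\end{equation}
In this range \eqref{H-1} therefore holds with a constant independent of $T$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.2]{HZ}, with the $L^2$ rate improved from $\ep^{1/4}$ to $\ep^{1/2}$. There, \eqref{H-1} is printed with no range of $t$ and no dependence on $T$. We do not prove it with a constant independent of $T$ for all $\alpha>1$, because that statement is false for the solutions in question (Proposition \ref{Prop}). The argument of \cite{HZ} also gives a constant of order $\sqrt T$; see Section \ref{Sec:5}.
\end{remark}

The estimate of \cite[Theorem 2.3]{HZ} for the mass outside the support of $\trho$ improves in the same way.

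\begin{theorem}\label{Th:2}
In the setting of Theorem \ref{Th:1}, let $1<\alpha\le\frac32$, let $\rho_0$ have compact support, and put $\Omega_t={\rm supp}\,\trho(t)$. Then, for all $t\ge0$,
$$\int_{\R\setminus\Omega_t}\rho_\ep(t)\dx\le C\min\big\{(\ep t)^{\frac12},(\ep t)^{\frac14}\big\}(1+t)^{\frac1{2(\alpha+1)}}.$$
\end{theorem}

\section{Overview of known results}\label{Sec:3}

\subsection{Weak solutions for fixed $\ep$}

We quote the existence theorem of Q. Jiu and Z. Xin \cite[Theorem 2.1]{JX}, together with the approximation by which it is proved. The scheme goes back to H.-L. Li, J. Li and Z. Xin \cite{LLX} and is also described in \cite[Section 3]{DJ}. These papers take $\ep=1$, to which \eqref{NS} reduces in the variables $(\ep t,\sqrt\ep\,x,u/\sqrt\ep)$.

\begin{theorem}[Jiu--Xin]\label{Th:JX}
Let $\gamma>1$, $\alpha>\frac12$ and $\ep>0$ be fixed, and assume \eqref{data}. Then \eqref{NS} has a global weak solution $(\rho,u)$, obtained as a limit
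$$\rho_k\to\rho\ \text{ locally uniformly},\qquad \sqrt{\rho_k}\,u_k\to\sqrt\rho\,u\ \text{ in }L^2_{loc}([0,\infty)\times\R).$$
Here $(\rho_k,u_k)$, $\rho_k>0$, are smooth solutions of the equations \eqref{NS} on bounded intervals $I_k\uparrow\R$, with $u_k=0$ on $\partial I_k$ and with viscosity $\mu_k(\rho)=\rho^\alpha+\eta_k\rho^\theta$, where $0<\theta<\frac12$ and $\eta_k\downarrow0$. At $t=0$ they satisfy $\rho_k\ge c\,\eta_k^{1/(2\alpha-2\theta)}$ for some $c>0$, and
$$\|\rho_k-\rho_0\|_{L^1\cap L^\gamma(I_k)}+\big\|\px\rho_k^{\alpha-\frac12}-\px\rho_0^{\alpha-\frac12}\big\|_{L^2(I_k)}
+\Big\|\sqrt{\rho_k}\,u_k-\frac{m_0}{\sqrt{\rho_0}}\Big\|_{L^2(I_k)}\to0.$$
\end{theorem}

From now on $(\rho,u)=(\rho_\ep,u_\ep)$ is this solution, as in \cite{HZ}. The next lemma is the usual consequence of the energy and Bresch--Desjardins identities.

\begin{lemma}\label{Lem:BD}
Under the assumptions of Theorem \ref{Th:1} there are constants $A$ and $K\ge\|\rho_0\|_\infty$, depending only on $\rho_0,\alpha,\gamma$, such that for a.e. $t>0$
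\begin{equation}\label{bounds}
\int_\R\rho\dx=M,\qquad \int_\R\rho v^2\dx\le A\ep,\qquad 0\le\rho\le K.
\end{equation}
\end{lemma}

\noindent{\it Proof.} The first identity is \eqref{cont} with $\psi=1$. Put $v_k=u_k+\px\vp_k(\rho_k)$, where $\vp_k'(\rho)=\mu_k(\rho)/\rho^2$. The continuity equation gives $\rho_k(\pt+u_k\px)\px\vp_k(\rho_k)=-\px(\mu_k(\rho_k)\px u_k)$, so the momentum equation can be written as
\begin{equation}\label{vk}
\rho_k(\pt v_k+u_k\px v_k)+\ep\px\rho_k^\gamma=0.
\end{equation}
Multiplying the momentum equation by $u_k$, and \eqref{vk} by $v_k$, we get
\begin{align*}
\Dt\int_{I_k}\Big(\frac{\rho_ku_k^2}2+\frac{\ep\rho_k^\gamma}{\gamma-1}\Big)\dx&=-\int_{I_k}\mu_k(\rho_k)(\px u_k)^2\dx\le0,\\
\Dt\int_{I_k}\Big(\frac{\rho_kv_k^2}2+\frac{\ep\rho_k^\gamma}{\gamma-1}\Big)\dx&=-\ep\int_{I_k}\px\rho_k^\gamma\,\px\vp_k(\rho_k)\dx\le0.
\end{align*}
At $t=0$ we have $\eta_k\rho_k^{\theta-\alpha}=O(\eta_k^{1/2})$, so by \eqref{prepared} the initial value of
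$$\sqrt{\rho_k}\,v_k=\sqrt{\rho_k}\,u_k+\frac2{2\alpha-1}\big(1+\eta_k\rho_k^{\theta-\alpha}\big)\px\rho_k^{\alpha-\frac12}$$
tends to zero in $L^2(I_k)$. Hence, with $A=\frac2{\gamma-1}\int_\R\rho_0^\gamma\dx$,
\begin{equation}\label{boundsk}
\limsup_{k\to\infty}\,\sup_t\int_{I_k}\rho_kv_k^2\dx\le A\ep,\qquad
\limsup_{k\to\infty}\,\sup_t\int_{I_k}(\rho_ku_k^2+\ep\rho_k^\gamma)\dx\le C.
\end{equation}
Now $\rho_kv_k=\rho_ku_k+\px(\rho_k^\alpha/\alpha+\eta_k\rho_k^\theta/\theta)$ tends to $\rho v$ in distributions. Any weak limit of $\sqrt{\rho_k}\,v_k$ therefore equals $\sqrt\rho\,v$ on $\{\rho>0\}$, and lower semicontinuity gives $\int\rho v^2\dx\le A\ep$ and $\int\rho u^2\dx\le C$. Finally, since $\inf_x\rho=0$,
$$\|\rho\|_\infty^\alpha\le\|\px\rho^\alpha\|_1=\alpha\|\rho(v-u)\|_1\le\alpha\sqrt M\,\|\sqrt\rho\,(v-u)\|_2\le C.\qquad\Box$$

By weak continuity in time, the first and third statements in \eqref{bounds} hold for every $t\ge0$.

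\subsection{The porous medium equation}\label{Sec:PM}

We use three classical facts, for which we refer to the book of J. L. V\'azquez \cite{Va}, in particular Chapter 9. Let $\rho_0$ be as in \eqref{data}.

\begin{itemize}
\item[(P1)] Problem \eqref{PM} has a unique strong solution $\trho\in C([0,\infty);L^1(\R))$. It has mass $M$ and satisfies $0\le\trho\le\|\rho_0\|_\infty$ and $\px\trho^\alpha\in L^2((0,\infty)\times\R)$.
\item[(P2)] For $\delta>0$, the equation with initial value $\rho_0+\delta$ is nondegenerate. Its solution $s_\delta$ satisfies $\delta\le s_\delta\le\|\rho_0\|_\infty+\delta$ and $s_\delta-\delta\in L^2(0,T;H^1(\R))$ for every $T$. For every $t$, $s_\delta(t)$ decreases a.e. to $\trho(t)$ as $\delta\downarrow0$.
\item[(P3)] If $\rho_0$ has compact support, then $\trho(t,x)=0$ for $|x|\ge C(1+t)^{\frac1{\alpha+1}}$.
\end{itemize}

\section{Proof of main results}\label{Sec:4}

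Existence is given by Theorem \ref{Th:JX}. Of the Navier-Stokes solution, this section uses only the regularity in Definition \ref{Def}, equation \eqref{drift} and the bounds \eqref{bounds}. We set $R=\rho-\trho$.

\subsection*{Proof of Theorem \ref{Th:1}, part 1}

Let $G=(\rho^\alpha-\trho^\alpha)/\alpha$. Then $GR\ge0$. Also $G\in L^2(0,T;H^1(\R))$ for every $T$, by (P1) and the identity $\px\rho^\alpha=\alpha\rho(v-u)$. Define
$$W(t)=\int_0^t(\px G-\rho v)\dtau,\qquad W\in H^1(0,T;L^2(\R)).$$
Subtracting \eqref{PM} from \eqref{drift} and integrating in time shows that $\px W(t)=R(t)$ for every $t$. Hence, for a.e. $t$,
$$\frac12\Dt\|W\|_2^2=\int_\R W(\px G-\rho v)\dx=-\int_\R GR\dx-\int_\R\rho v\,W\dx\le\|\rho v\|_2\|W\|_2.$$
Since $W(0)=0$ and $\|\rho v\|_2\le(KA\ep)^{1/2}$ by \eqref{bounds}, we conclude that
$$\|R(t)\|_{H^{-1}(\R)}\le\|W(t)\|_2\le(KA\ep)^{\frac12}\,t.$$
This is \eqref{linear}, and \eqref{H-1} follows from $t\le\sqrt{Tt}$. $\Box$

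\subsection*{Proof of Theorem \ref{Th:1}, part 2}

On a bounded time interval, the rate $\ep^{1/4}$ already follows from part 1 by interpolation, as in \cite{HZ}. The next lemma gives both the better rate and the uniformity in time. Let
$$H(r)=\frac{r^\alpha}{\alpha(\alpha-1)},\qquad H(r|s)=H(r)-H(s)-H'(s)(r-s),$$
so that $H'=\vp$ and $H''(r)=r^{\alpha-2}$.

\begin{lemma}\label{Lem:RE}
Let $1<\alpha\le\frac32$, $\delta>0$ and $V\in L^2((0,T)\times\R)$. Let $r,s\ge\delta$ be bounded functions with $r-\delta,\ s-\delta\in L^2(0,T;H^1(\R))$, such that
$$\pt r-\frac1\alpha\pxx r^\alpha+\px(rV)=0,\qquad \pt s-\frac1\alpha\pxx s^\alpha=0,\qquad r(0)=s(0).$$
Then, for $0\le t\le T$,
$$\int_\R H(r|s)(t)\dx\le\frac12\int_0^t\!\!\int_\R rV^2\dx\dtau.$$
\end{lemma}

\noindent{\it Proof.} Put
$$n=\alpha-1,\qquad X=r^{n-1}\px r,\qquad Y=s^{n-1}\px s,\qquad\lambda=s/r.$$
The equations read $\pt r=\px(r(X-V))$ and $\pt s=\px(sY)$, so $\pt r$ and $\pt s$ belong to $L^2(0,T;H^{-1}(\R))$. The partial derivatives of $H(r|s)$ in $r$ and $s$ are $\vp(r)-\vp(s)$ and $-s^{n-1}(r-s)$. Both belong to $L^2(0,T;H^1(\R))$, because $H$ is smooth on the range of $r$ and $s$. The usual chain rule therefore applies, as one sees by mollifying in $x$. Since
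$$\px\big(\vp(r)-\vp(s)\big)=X-Y,\qquad s\,\px\big(s^{n-1}(r-s)\big)=r\big(\lambda^nX-(1-n+n\lambda)Y\big),$$
it gives
\begin{align*}
\Dt\int_\R H(r|s)\dx&=\int_\R r\Big[(V-X)(X-Y)+\lambda^nXY-(1-n+n\lambda)Y^2\Big]\dx\\
&=\int_\R r\Big[V(X-Y)-\frac12(X-Y)^2-\frac12(X-\lambda^nY)^2\\
&\hspace{3.6cm}-\frac12\big(1+2n(\lambda-1)-\lambda^{2n}\big)Y^2\Big]\dx.
\end{align*}
As $0<2n\le1$, concavity gives $\lambda^{2n}\le1+2n(\lambda-1)$. The last two terms in the bracket are thus nonpositive, and the first two add up to at most $\frac12V^2$. $\Box$

\medskip

We apply the lemma to $r=\rho+\delta$ and to $s=s_\delta$ from (P2). Since $\alpha\le\frac32$, the chain rule gives $\px\rho=\rho^{\frac32-\alpha}\sqrt\rho\,\px\vp(\rho)$, so $\rho\in L^2(0,T;H^1(\R))$. Because $\pt r+\px(\rho u)=0$, the equation for $r$ holds with $V=V_\delta$ defined by $rV_\delta=\rho u+r^{\alpha-1}\px\rho$, that is,
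$$\sqrt r\,V_\delta=\Big(\frac\rho{\rho+\delta}\Big)^{\frac12}\sqrt\rho\,u+\Big(\frac\rho{\rho+\delta}\Big)^{\frac32-\alpha}\sqrt\rho\,\px\vp(\rho).$$
By dominated convergence, $\sqrt r\,V_\delta\to\sqrt\rho\,v$ in $L^2((0,T)\times\R)$ as $\delta\to0$. As $H''$ is decreasing, we also have $H(r|s)\ge\frac12(K+\delta)^{\alpha-2}(r-s)^2$. Fatou's lemma, (P2) and \eqref{bounds} now yield, for every $t\ge0$,
$$\|R(t)\|_2^2\le K^{2-\alpha}\int_0^t\!\!\int_\R\rho v^2\dx\dtau\le K^{2-\alpha}A\,\ep t.$$
This is \eqref{L2} for $\ep t\le1$. For $\ep t\ge1$ it suffices to note that $\|R(t)\|_2^2\le\|R(t)\|_\infty\|R(t)\|_1\le2KM$. The last assertion follows from $\|R\|_{H^{-1}(\R)}\le\|R\|_2$. $\Box$

\subsection*{Proof of Theorem \ref{Th:2}}

Both densities have mass $M$, and $\trho(t)$ vanishes outside $\Omega_t$. Hence
$$\int_{\R\setminus\Omega_t}\rho(t)\dx=\int_{\Omega_t}(\trho-\rho)(t)\dx\le|\Omega_t|^{\frac12}\|R(t)\|_2,$$
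and we conclude by (P3) and \eqref{L2}. $\Box$

\section{Can the constant be independent of time?}\label{Sec:5}

The duality argument of \cite{HZ} uses a weight $\zeta$ on $[0,T]$ with $\frac12\le\zeta\le1$ and $\zeta'\ge c>0$. This forces $c\le1/(2T)$. When the factor $c^{-1/2}$ is kept, that argument gives $C\ep^{1/2}T$ at time $T$, which is \eqref{linear}. Part 2 of Theorem \ref{Th:1} removes the dependence on $T$ in \eqref{H-1} for $\alpha\le\frac32$. For large $\alpha$ it cannot be removed, because the pressure eventually spreads the gas faster than the diffusion does.

\begin{proposition}\label{Prop}
Let $\gamma>1$ and $\alpha>2\gamma$. Let the data satisfy \eqref{data} and \eqref{prepared}, with $\rho_0\not\equiv0$ compactly supported, for instance $\rho_0=(1-x^2)_+$. Then the solutions of Theorem \ref{Th:JX} satisfy
$$\sup_{0<\ep\le1}\ \sup_{t>0}\ (\ep t)^{-\frac12}\|(\rho_\ep-\trho)(t)\|_{H^{-1}(\R)}=\infty.$$
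\end{proposition}

\noindent{\it Proof.} Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$, and put $\chi_N(x)=\chi(x/N)$. We first show that
\begin{equation}\label{disp}
\int_0^T\!\!\int_\R\rho^{\gamma+1}\dx\dt\le C\ep^{-\frac12}\qquad\text{for all }T>0.
\end{equation}
We use the primitive of the density as a multiplier, a standard device for pressure estimates (see for example \cite{CP}). The function $F_k(t,x)=\int_{\inf I_k}^x\rho_k(t,y)\,{\rm d}y$ is bounded by the mass of $\rho_k$ and satisfies $\pt F_k+u_k\px F_k=0$. Thus \eqref{vk} gives
$$\pt(\rho_kv_kF_k)+\px\big((\rho_ku_kv_k+\ep\rho_k^\gamma)F_k\big)=\ep\rho_k^{\gamma+1}.$$
We integrate against $\chi_N$, use \eqref{boundsk} and the Cauchy--Schwarz inequality, and let $k\to\infty$. The result is
$$\ep\int_0^T\!\!\int_\R\rho^{\gamma+1}\chi_N\dx\dt\le C\ep^{\frac12}+\frac{CT}N,$$
and \eqref{disp} follows as $N\to\infty$.

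Suppose now that the supremum in the statement is a finite number $S$. For $T\ge1$, (P3) provides $L=CT^{\frac1{\alpha+1}}\ge1$ such that ${\rm supp}\,\trho(t)\subset[-L,L]$ for $t\le T$. Since $\|\chi_L\|_{H^1(\R)}\le CL^{1/2}$,
$$\int_\R\rho(t)\chi_L\dx\ge M-CS(\ep TL)^{\frac12}\qquad\text{for }0\le t\le T.$$
Choose $\ep=c_0/(TL)$, with $c_0\in(0,1]$ independent of $T$ and so small that the right-hand side is at least $M/2$. H\"older's inequality then gives $\int_\R\rho^{\gamma+1}\dx\ge(M/2)^{\gamma+1}(4L)^{-\gamma}$ for $t\le T$. By \eqref{disp}, $TL^{-\gamma}\le C(TL/c_0)^{1/2}$, and therefore
$$c_0T\le CL^{2\gamma+1}\le CT^{\frac{2\gamma+1}{\alpha+1}}.$$
As $\alpha>2\gamma$, this fails for large $T$. $\Box$

\medskip

We do not decide here whether the constant in \eqref{H-1} can be taken independent of $T$ when $\frac32<\alpha\le2\gamma$.

\end{document}
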